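\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,tabularx}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
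\newcommand{\rF}{\mathfrak{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[Sharp thresholds for good solutions of RSDEs]{Sharp integrability thresholds for good solutions of rough stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solution of a c\`adl\`ag rough stochastic differential equation (short: RSDE) is called \emph{good}, after Dause, Friz and Pieper, if it is both a mixed-moment solution and a strongly controlled rough semimartingale. Their construction needs the conditional moments of the data to lie in $L^n$ with $n=\infty$, and restricts the randomness of the rough coefficient. We treat all $n\ge2$ and general stochastic controlled vector fields, for rough paths of finite $p$-variation, $2<p<3$. The equation is always well-posed. Every mixed-moment solution is good if $n>p$. For bounded coefficients good solutions exist if $n\ge4$, with integrability $n/2$. For semi-linear equations they exist if $n=\infty$, whatever the jump times of the coefficient. Examples show that none of these exponents can be improved. The proofs rest on a stability estimate in probability and on a Doob--Meyer decomposition formulated at stopping times.
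\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{rough stochastic differential equation} (RSDE)
\begin{equation}\label{eq:RSDE}
Y_t=\xi+\int_0^t b_s(Y_s)\dd s+\int_0^t\sigma_s(Y_{s-})\dd N_s+\int_0^t(f,f')_s(Y_s)\dd\bX_s
\end{equation}
couples It\^o noise $N$ with a deterministic $p$-rough path $\bX$, $2<p<3$. There are two intrinsic notions of solution. Friz, Hocquet and L\^e \cite{FHL}, and Allan and Pieper \cite{AP} in the presence of jumps, measure increments in the mixed moments $\|\E_s[|\cdot|^m]^{1/m}\|_{L^n}$. This leads to \emph{stochastic controlled rough paths} (SCRPs) and to $L^{m,n}$-solutions. Friz and Zorin-Kranich \cite{FZK} work with \emph{rough semimartingales} (RSMs), that is, sums of a local martingale and a pathwise controlled process. This leads to $L^0$-solutions.

Dause, Friz and Pieper \cite{DFP} call a solution \emph{good} if it is of both kinds, and ask when good solutions can be constructed. Their main theorem \cite[Theorem 4.11]{DFP} produces an $L^0$-solution from a fixed point in the space of $L^2$-martingales. It assumes an $L^\infty$-bound on $\langle N\rangle$ and an $L^2$-Lipschitz estimate for the equation with additive noise. They deduce that good solutions exist if $(f,f')$ is bounded and deterministic, or if it is linear and either has deterministic jump times, up to a martingale, or is of Jacobian type. As in \cite{FHL,AP}, the data are taken with $n=\infty$. The reason is that each non-linear composition halves $n$, so that a Picard iteration cannot be closed for finite $n$. This raises the following question.

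\medskip
\begin{center}
\textbf{For which $n$ do general data of integrability $L^{m,n}$ yield good solutions?}
\end{center}
\medskip

We determine the exact range, for general stochastic controlled vector fields $(f,f')$.
\begin{enumerate}[label=(\alph*)]
\item For \emph{every} $n\ge2$ the equation has a unique solution, in a class containing all $L^{m,n}$- and all $L^0$-solutions (Theorem \ref{thm:main}). No stability hypothesis and no bound on $\langle N\rangle$ is needed.
\item If $n>p$, this is an $L^0$-solution, so every mixed-moment solution is good (Theorems \ref{thm:linear} and \ref{thm:bounded}). This fails for $n\le p$.
\item For uniformly bounded coefficients and $n\ge4$, it is a good $L^{m\wedge\frac n2,\frac n2}$-solution (Theorem \ref{thm:bounded}). Thus $n$ is halved only once. The exponent $n/2$ is optimal, and for $n<4$ there may be no mixed-moment solution.
\item For linear $(f,f')$ and $n=\infty$, it is a good $L^{m,m}$-solution, without any condition on jump times (Theorem \ref{thm:linear}). This fails for every finite $n$.
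\end{enumerate}

\subsection{Outline:}
Section \ref{sec:notation} fixes notation. Section \ref{sec:elements} introduces a class of integrands containing both SCRPs and RSMs, and determines when an SCRP is an RSM. Well-posedness is proved in Section \ref{sec:main}. Good solutions are obtained in Section \ref{sec:linear} for semi-linear equations and in Section \ref{sec:bounded} for bounded coefficients. Section \ref{sec:sharp} contains the counterexamples, and Appendix \ref{app} the arguments with stopping times.

\subsection{Main methods:}
\subsubsection{Moments:}
We measure increments in $L^{m,n}$ but conditional remainders in $L^{n/2}$, as in Besov rough path analysis \cite{FS}. For bounded coefficients the Taylor remainder is of size $|\delta Y|^2\wedge|\delta Y|$. The stochastic sewing argument of L\^e \cite{Le} gives a \emph{linear} inequality for this quantity, which closes for every $n\ge2$.

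\subsubsection{Stability:}
Solutions are constructed by a scheme of Davie's type \cite{Dav}. As usual, the difference of two approximations solves a linear equation. We divide by its running maximum and test remainders against bounded adapted multipliers, in the spirit of the good integrator approach to semimartingales \cite{Pro}. The outcome is a Lipschitz estimate in probability, which replaces the $L^2$-estimate assumed in \cite{DFP}.

\subsubsection{Sample paths:}
For $n>p$, bounds at deterministic times extend to stopping times, relative to a random clock. We then combine the weak compactness proof of the Doob--Meyer theorem \cite{Rao} with the greedy stopping times known from L\'epingle's inequality \cite{PX,FZK}.

\subsection{Comparison with the literature}
\subsubsection{Rough stochastic calculus:}
The Kolmogorov criterion in $p$-variation of \cite[Theorem 2.10]{APT} requires $m>p$, and is shown there to be sharp for unconditional moments. For $n=\infty$ a related criterion for Markov processes is due to Manstavi\v{c}ius \cite{Man}. The Doob--Meyer decomposition of \cite{FHL} was extended to jumps in \cite[Proposition 3.44]{DFP}. It turns an SCRP into an RSM under a condition on the jumps of the remainder, if $m>p$, or if $n=\infty$ and the derivative is pathwise regular. Theorem \ref{thm:embed} needs only $n>p$.

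\subsubsection{Semi-linear RSDEs:}
Linear equations with random coefficients were solved in the continuous case in \cite{BCN}. Theorem \ref{thm:linear} removes three hypotheses from \cite[Corollary 5.3]{DFP}: the deterministic jump times, the assumption that the coefficient is an RSM, and the bound on $\langle N\rangle$.

\subsubsection{RSDEs with bounded coefficients:}
For deterministic fields, \cite[Theorems 4.3 and 4.5]{DFP} identify $L^{m,n}$- and $L^0$-solutions if $m>p$ or $n=\infty$. We do so for all $m,n$. For random non-linear fields and $n=\infty$, the RSM property is asserted in \cite[Remark 4.4]{DFP}. We know of no earlier well-posedness result for such fields with finite $n$. For backward equations, \cite{FSZZ} handles the loss of integrability by BMO-type norms, again with $n=\infty$, and \cite{Hub} proves weak existence for unbounded deterministic coefficients.

Two points are not addressed here. We do not prove existence for non-linear $f$ together with unbounded $\sigma$; this case is allowed in \cite[Theorem 4.11]{DFP}, but the stability hypothesis is not verified for it there. Also, for random non-linear fields we obtain the martingale part of $f(Y)$ by compactness, and do not identify it with the Kunita-type integral proposed in \cite[Remark 4.2]{DFP}.

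\begin{table}[ht]
\caption{Overview of the results.}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{l|l|X|l}
\hline
\textbf{Coefficient $(f,f')$}&\textbf{Noise}&\textbf{Conclusion}&\textbf{Sharpness}\\ \hline
Bounded or linear, $n\ge2$&semimartingale&Well-posedness&\\
Bounded or linear, $n>p$&semimartingale&Mixed-moment solutions are good&Example \ref{ex:p}\\
Uniformly bounded, $n\ge4$&$\cM^{m,n}$&Good $L^{m\wedge\frac n2,\frac n2}$-solution&Example \ref{ex:half}\\
Linear, $n=\infty$&$\cM^{m,\infty}$&Good $L^{m,m}$-solution&Example \ref{ex:linear}\\ \hline
\end{tabularx}
\end{table}

\section{Notations \& conventions}\label{sec:notation}

\subsection{General notations:}
We fix $T>0$, $p\in(2,3)$, $\alpha=1/p$ and $\gamma\in(p,3]$. The exponents of all spaces below satisfy $2\le m\le n\le\infty$ and $m<\infty$. State spaces are Euclidean. For $\beta\in(k,k+1]$, $\Lip^\beta$ consists of the $C^k_b$ functions whose $k$-th derivative is $(\beta-k)$-H\"older. The constants in $\lesssim$ and $O(\cdot)$ never depend on grids or on time variables.

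\subsection{Paths and rough paths:}
We write $\delta Z_{s,t}=Z_t-Z_s$, and $\zeta_J=\zeta_{J_-,J_+}$ for an interval $J=[J_-,J_+]$. A two-parameter function lies in $V^r$ if $\sum_J|\zeta_J|^r$ is bounded over all partitions of $[0,T]$, and a path lies in $V^r$ if its increments do. We put $V^{r+}=\bigcap_{q>r}V^q$. For processes, membership is meant almost surely.

The deterministic c\`adl\`ag rough path $\bX=(X,\X)$ has $X\in V^p$, $\X\in V^{p/2}$ and $\X_{s,t}=\X_{s,u}+\X_{u,t}+\delta X_{s,u}\otimes\delta X_{u,t}$. For a pair $(Z,Z')$ set
\[
R^Z_{s,t}=\delta Z_{s,t}-Z'_s\delta X_{s,t},\qquad \Xi_{s,t}=Z_s\delta X_{s,t}+Z'_s\X_{s,t}.
\]
Then, for $s\le u\le t$,
\begin{align}
R^Z_{s,t}&=R^Z_{s,u}+R^Z_{u,t}+\delta Z'_{s,u}\delta X_{u,t},\label{eq:chen}\\
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}&=R^Z_{s,u}\delta X_{u,t}+\delta Z'_{s,u}\X_{u,t}.\label{eq:defect}
\end{align}
A \emph{grid} $\cP$ is a finite deterministic subset of $[0,T]$ containing $0$ and $T$. Its \emph{cells} are the intervals between consecutive points. Limits \emph{under refinement} are taken along the directed set of all grids. We put
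\[
\cI^\cP_t=\cI^\cP(Z,Z')_t=\sum_{[u,v]\text{ cell}}\Xi_{u\wedge t,v\wedge t}.
\]
The \emph{rough stochastic integral} $\int(Z,Z')\dd\bX$ is the limit of $\cI^\cP$, uniformly in probability (short: u.c.p.), as the mesh tends to zero.

\subsection{Probability theory:}
The filtration $(\rF_t)$ satisfies the usual hypotheses, and $\E_s=\E[\,\cdot\,|\rF_s]$. The norm $\|\zeta\|_{m,n,s}=\|\E_s[|\zeta|^m]^{1/m}\|_n$, which we also use with $(m/2,n/2)$, is non-decreasing in $m$, $n$ and $s$, and is at most $\|\zeta\|_n$. A property holds for \emph{arbitrarily large} stopping times if it holds for stopping times $\tau$ with values in $[0,T]\cup\{\infty\}$ and with $\P(\tau<\infty)$ arbitrarily small.

Semimartingales start at $0$. We write $N\in\cH^2$ if $N=M+F$ for a martingale $M$ and a process $F$ of finite total variation $|F|$ with $\E([M]_T+|F|_T^2)<\infty$. We use the following known facts.
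\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For a semimartingale $N$, the process $N^{\tau-}=N\1_{[0,\tau)}+N_{\tau-}\1_{[\tau,T]}$ is bounded and in $\cH^2$ for arbitrarily large $\tau$, and then also for all smaller stopping times \cite[Chapter IV.2]{Pro}.
\item\label{F2} A local martingale $M$ lies in $V^{2+}$. If $H\in V^q$ is c\`adl\`ag and adapted, $q>2$, then $(s,t)\mapsto\int_s^tH_{u-}\dd M_u-H_s\delta M_{s,t}$ lies in $V^{q/2}$. This is \cite[Theorem 1.1]{FZK} after localisation.
\item\label{F3} If $H$ is c\`adl\`ag and adapted and $\sigma$ is predictable, uniformly Lipschitz and of linear growth, then $Y=H+\int\sigma(Y_-)\dd N$ has a unique solution \cite[Chapter 16]{CE}. Solutions for two sets of data agree as long as the data do.
\end{enumerate}
Let $(\zeta_J)$ be indexed by finitely many non-overlapping intervals, with $\zeta_J$ being $\rF_{J_+}$-measurable. A \emph{multiplier} is a family of $\rF_{J_-}$-measurable linear functionals $H_J$ of norm at most $1$. By Doob's inequality,
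\begin{equation}\label{eq:doob}
\E\max_u\Big|\sum_{J_+\le u}H_J\zeta_J\Big|\le\sum_J\E|\E_{J_-}\zeta_J|+2\Big(\sum_J\E|\zeta_J|^2\Big)^{1/2}.
\end{equation}

\subsection{Gauges:}
A \emph{gauge} is a probability measure $\mu$ on $(0,T]$ such that $\mu_{s,t}=\mu((s,t])$ satisfies
\[
t-s\lesssim\mu_{s,t},\qquad|\delta X_{s,t}|\lesssim\mu_{s,t}^\alpha,\qquad|\X_{s,t}|\lesssim\mu_{s,t}^{2\alpha}.
\]
Let $0\le\varphi\in V^r$ satisfy $\varphi_{s,t}\le\liminf_{u\downarrow s}\varphi_{u,t}$, and let $a(t)$ be the $r$-th power of its $r$-variation over $[0,t\wedge T]$. Then $\varphi_{s,t}^r\le a(t+)-a(s+)$. Hence gauges exist, and $\varphi\lesssim\mu^{1/r}$ for some gauge. The moment norms below are semicontinuous in this sense by Fatou's lemma, so our definitions in terms of gauges agree with those of \cite{AP,DFP} in terms of variation norms. Applied pathwise, the argument bounds an adapted c\`adl\`ag $\zeta\in V^r$ by $(\delta\Upsilon)^{1/r}$, with $\Upsilon$ adapted, c\`adl\`ag and increasing.

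By averaging, one gauge serves for any finite set of bounds. We write $|\cP|_\mu$ for the largest mass of an \emph{open} cell. It tends to zero under refinement.

\section{Elements of rough stochastic analysis}\label{sec:elements}

\subsection{Controlled processes \& vector fields}

\begin{definition}
Let $(Z,Z')$ be c\`adl\`ag and adapted.
\begin{enumerate}[label=(\roman*)]
\item It is an SCRP, $(Z,Z')\in\sV^{m,n}$, if $Z_0\in L^m$, $\sup_t\|Z'_t\|_n<\infty$ and, for some gauge,
\[
\|\delta Z_{s,t}\|_{m,n,s}^2+\|\delta Z'_{s,t}\|_{m,n,s}^2+\|\E_sR^Z_{s,t}\|_n\lesssim\mu_{s,t}^{2\alpha}.
\]
A martingale lies in $\cM^{m,n}$ if $\|\delta M_{s,t}\|_{m,n,s}\lesssim\mu_{s,t}^\alpha$.
\item For $q\ge p$ and a local martingale $G$, the triple $(Z,Z';G)$ is an RSM in $\sH^q$ if $Z'\in V^q$ and $R^Z-\delta G\in V^{q/2}$. Then $Z\in V^q$ by \ref{F2}. We put $\sH^{p+}=\bigcap_{q>p}\sH^q$.
\item We write $(Z,Z')\in\sW^{m,n}$ if $Z$ and $Z'$ are bounded by a constant and, for some gauge,
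\begin{equation}\label{eq:e}
e_{s,t}:=\|\delta Z_{s,t}\|_{m,n,s}^2+\|\delta Z'_{s,t}\|_{m,n,s}^2+\|\E_sR^Z_{s,t}\|_{n/2}\lesssim\mu_{s,t}^{2\alpha}.
\end{equation}
We abbreviate $\sW=\sW^{2,2}$. The pair lies in $\sW_\loc$ if $\1_{[0,\tau)}(Z,Z')\in\sW$ for arbitrarily large $\tau$.
\end{enumerate}
\end{definition}

A \emph{field} is a progressively measurable pair $(f,f')$ such that $\nu_t=\|f_t\|_{\Lip^\gamma}+\|f'_t\|_{\Lip^{\gamma-1}}$ has almost surely bounded paths and $\mathbf f=(f,Df,D^2f,f',Df')$ is c\`adl\`ag in the supremum norm. We put
\[
\Gamma_{s,t}=\sup_y|\delta\mathbf f_{s,t}(y)|,\qquad\bar\Gamma_{s,t}=\sup_y\big(|\E_sR^f_{s,t}(y)|+|\E_sR^{Df}_{s,t}(y)|\big),
\]
with suprema over a countable dense set. By continuity, $\bar\Gamma_{s,t}$ also bounds these conditional expectations at $\rF_s$-measurable points $y$.

\begin{definition}
A field is
\begin{enumerate}[label=(\roman*)]
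\item a \emph{stochastic controlled vector field}, $(f,f')\in\sV^{m,n}\Lip^\gamma$, if $\sup_t\|\nu_t\|_n<\infty$ and $\|\Gamma_{s,t}\|_{m,n,s}^2+\|\bar\Gamma_{s,t}\|_n\lesssim\mu_{s,t}^{2\alpha}$;
\item \emph{pathwise controlled} if $\Gamma\in V^p$ and $\sup_y(|R^f(y)|+|R^{Df}(y)|)\in V^{p/2}$;
\item in $\sW^{m,n}\Lip^\gamma$ if $\nu$ is bounded by a constant and $\|\Gamma_{s,t}\|_{m,n,s}^2+\|\bar\Gamma_{s,t}\|_{n/2}\lesssim\mu_{s,t}^{2\alpha}$.
\end{enumerate}
The classes $\sW\Lip^\gamma$ and $\sW_\loc\Lip^\gamma$ are derived from (iii) as before.
\end{definition}

For $\gamma=3$, (i) is the class of \cite{AP,DFP}, and (ii) is the first case of \cite[Assumption 1]{DFP}, read with one control for all $y$.

\begin{lemma}\label{lem:loc}
The class $\sW_\loc$ contains $\sV^{m,n}$ and $\sH^p$. The class $\sW_\loc\Lip^\gamma$ contains $\sV^{m,n}\Lip^\gamma$ and all pathwise controlled fields. Both $\sW$ and $\sW\Lip^\gamma$ are stable under multiplication by $\1_{[0,\tau)}$, for every stopping time $\tau$.
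\end{lemma}

\begin{proof}
Let $Z,Z'$ be bounded on $[0,\tau)$. Put $(\tilde Z,\tilde Z')=\1_{[0,\tau)}(Z,Z')$ and $\iota_{s,t}=\1_{s<\tau\le t}$. Then $\delta\tilde Z_{s,t}=\1_{t<\tau}\delta Z_{s,t}+O(\iota_{s,t})$, the same holds for $Z'$, and
\[
R^{\tilde Z}_{s,t}=\1_{t<\tau}R^Z_{s,t}+O(\iota_{s,t})=\1_{s<\tau}R^Z_{s,t}+O(\iota_{s,t}+|\delta Z_{s,t}|^2).
\]
For a suitable gauge, $\E\iota_{s,t}\lesssim\mu_{s,t}\le\mu_{s,t}^{2\alpha}$. So the last expression settles the claims on $\sV^{m,n}$ and $\sW$.

For an RSM, $|\delta Z|^2+|\delta Z'|^2+|R^Z-\delta G|\le(\delta\Upsilon)^{2\alpha}$ with $\Upsilon$ increasing. Choose $\tau$ such that also $\Upsilon^{\tau-}$ and $G^{\tau-}$ are bounded and $G^{\tau-}=M+F\in\cH^2$. Since $\1_{t<\tau}\delta G_{s,t}=\delta G^{\tau-}_{s,t}+O(\iota_{s,t})$, the first expression and Jensen's inequality bound $e_{s,t}$ for the killed pair, with $m=n=2$, by a multiple of
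\[
\E\iota_{s,t}+\E\,\delta|F|_{s,t}+(\E\,\delta\Upsilon^{\tau-}_{s,t})^{2\alpha}.
\]
This is $O(\mu_{s,t}^{2\alpha})$ for a suitable gauge. For fields, take $\nu$ bounded on $[0,\tau)$. The same estimates then hold uniformly in $y$.
\end{proof}

\subsection{On rough stochastic integration}

Let $s<t$ be points of a grid $\cP$. The \emph{tree} on $[s,t]$ has generations $\cC_j$, starting with $\cC_0=\{[s,t]\}$. For each $[a,c]\in\cC_{j-1}$ which is not a cell, choose a cell $[u,v]\subset[a,c]$ with $\mu_{a,u}\vee\mu_{v,c}\le\mu_{a,c}/2$. The non-degenerate intervals among $[a,u]$, $[u,v]$, $[v,c]$ are the children of $[a,c]$, and all these children form $\cC_j$. The tree is finite. Let $\cP_j$ be the set of endpoints of generations up to $j$. Then:
\begin{itemize}
\item $\cC_j$ and $\cP_j$ have at most $2^{j+1}$ elements;
\item each interval between consecutive points of $\cP_j$ is a cell of $\cP$, or belongs to $\cC_j$ and has mass at most $2^{-j}\mu_{s,t}$;
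\item the parent of $J\in\cC_j$ has mass at most $h_j:=2^{1-j}\mu_{s,t}$.
\end{itemize}
If $c$ is the right endpoint of the parent of $J$, put $\Theta_J=R^Z_J\,\delta X_{J_+,c}+\delta Z'_J\,\X_{J_+,c}$. By \eqref{eq:defect},
\begin{equation}\label{eq:tree}
\delta\cI^\cP_{s,t}=\Xi_{s,t}+\sum_{j\ge1}\sum_{J\in\cC_j}\Theta_J.
\end{equation}
Let $r\in[s,t]$ and let $r'$ be the last grid point in $[s,r]$. The maximal tree intervals in $[s,r']$ cover it, and there are at most two in each generation. Apply \eqref{eq:tree} to each of them. The $J\in\cC_j$ that occur are those whose parent lies in $[s,r']$, and they form an initial segment of $\cC_j$. Hence
\begin{equation}\label{eq:max}
|\delta\cI^\cP_{s,r}|\le C\mu_{s,t}^\alpha\sup_{[s,r]}(|Z|+|Z'|)+\sum_{j\ge1}\max_{u\le r}\Big|\sum_{J\in\cC_j,\,J_+\le u}\Theta_J\Big|.
\end{equation}

\begin{lemma}\label{lem:sew}
Let $Z,Z'$ be bounded, $\kappa\ge1$, and $e_{u,v}\le\kappa\mu_{u,v}^{2\alpha}$ for all $u<v$ in $\cP\cap[s,t]$. Then $\delta\cI^\cP_{s,t}=\Xi_{s,t}+W^1+W^2$, where $\E_sW^2=0$ and, uniformly in $\kappa$,
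\[
\|W^1\|_{n/2}\lesssim\kappa\mu_{s,t}^{3\alpha},\qquad\|W^2\|_{m,n,s}\lesssim\kappa^{1/2}\mu_{s,t}^{2\alpha}.
\]
\end{lemma}

\begin{proof}
For $J\in\cC_j$ we have $\|R^Z_J\|_{m,n,J_-}\lesssim\kappa^{1/2}h_j^\alpha$, and therefore
\begin{equation}\label{eq:theta}
\|\E_{J_-}\Theta_J\|_{n/2}\lesssim\kappa h_j^{3\alpha},\qquad\|\Theta_J\|_{m,n,J_-}\lesssim\kappa^{1/2}h_j^{2\alpha}.
\end{equation}
Let $W^1$ be the sum of all $\E_{J_-}\Theta_J$. In $W^2$ each generation is a sum of martingale differences. By the conditional Burkholder--Davis--Gundy (short: BDG) and Minkowski inequalities its norm is $O(2^{j/2}\kappa^{1/2}h_j^{2\alpha})$. Sum over $j$, using $3\alpha>1$ and $2\alpha>1/2$.
\end{proof}

For a c\`adl\`ag adapted process $E$ we define, with the supremum over multipliers on the cells of $\cP$,
\[
\|E\|_\cP=\E\sup_t|E_t|+\sup_H\E\max_u\Big|\sum_{J_+\le u}H_J\,\delta E_J\Big|.
\]

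\begin{lemma}\label{lem:refine}
Let $\cP\subset\cP'$. If $Z,Z'$ are bounded and \eqref{eq:e} holds on $\cP'$ with $m=n=2$, then $\|\cI^{\cP'}-\cI^\cP\|_\cP\lesssim|\cP|_\mu^{3\alpha-1}$.
\end{lemma}

\begin{proof}
Put $E=\cI^{\cP'}-\cI^\cP$ and $h=|\cP|_\mu$. For a cell $[s,t]$ of $\cP$, let $u$ be the predecessor of $t$ in $\cP'$, so that $\mu_{s,u}\le h$. If $u=s$, then $E$ is constant on $[s,t]$. Otherwise build the tree on $[s,u]$ in $\cP'$, and define $\Theta_{[s,u]}$ as the right side of \eqref{eq:defect}. Then $\delta E_{s,t}$ is the sum of the $\Theta_J$ over all generations $j\ge0$, and
\[
\sum_{J\in\cC_j}\E|\E_{J_-}\Theta_J|\lesssim(2^{-j}h)^{3\alpha-1}\mu_{s,t},\qquad\sum_{J\in\cC_j}\E|\Theta_J|^2\lesssim(2^{-j}h)^{4\alpha-1}\mu_{s,t}.
\]
For $j\ge1$ this is \eqref{eq:theta}. For $j=0$ the left sides are $O(\mu_{s,u}^\alpha\mu_{s,t}^{2\alpha})$ and $O(\mu_{s,u}^{2\alpha}\mu_{s,t}^{2\alpha})$, which suffices as $\alpha<1/2$. Collect generation $j$ over all cells of $\cP$. For this family the right side of \eqref{eq:doob} is $O((2^{-j}h)^{3\alpha-1})$, which is summable in $j$. This bounds the second term of $\|E\|_\cP$, and also $\E\max_{\cP}|E|$. For $r\in(s,t)$ we have $\delta E_{s,r}=\delta\cI^{\cP'}_{s,r\wedge u}+O(h^\alpha)$, and \eqref{eq:max} finishes the proof.
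\end{proof}

\begin{proposition}\label{prop:int}
For $(Z,Z')\in\sW_\loc$ the integral $\cI=\int(Z,Z')\dd\bX$ exists and lies in $V^{p+}$. If $Z\in V^{p+}$, then $R^\cI_{s,t}=\delta\cI_{s,t}-Z_s\delta X_{s,t}$ lies in $V^{p/2+}$. If $(Z,Z')\in\sW$, then $\|\cI-\cI^\cP\|_\cP\lesssim|\cP|_\mu^{3\alpha-1}$.
\end{proposition}

\begin{proof}
Killing at $\tau$ does not change the sums on $[0,\tau)$, so let $(Z,Z')\in\sW$. By Lemma \ref{lem:refine}, $\cI^\cP$ has a limit $\cI$ under refinement, with the stated bound. Let $\cP^0$ be the set of atoms of $\mu$ of mass above $\eta$. If $\cP$ has small mesh, then $|\cP\cup\cP^0|_\mu\le2\eta$, and $\cI^{\cP\cup\cP^0}-\cI^\cP$ is a sum of at most $\#\cP^0$ terms \eqref{eq:defect} with $u\in\cP^0$ and $t-u$ at most the mesh. These vanish uniformly with the mesh, since $\bX$ is right-continuous. So $\cI$ is the integral.

Let $q\in(p,3)$. In the notation of Lemma \ref{lem:sew},
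\[
1\wedge|\delta\cI^\cP_{s,t}-Z_s\delta X_{s,t}|^{q/2}\lesssim\mu_{s,t}^{\alpha q}+|W^1|+|W^2|^{q/2},
\]
so that $\E[1\wedge|R^\cI_{s,t}|^{q/2}]\lesssim\mu_{s,t}^{\alpha q}$. Build the tree on $[0,T]$ in a grid $\cP$, fix $0<\eps<\alpha q-1$, and put
\[
\omega_{s,t}=\sum_{j\ge0}2^{\eps j}\sum_{J\in\cC_j,\,J\subset[s,t]}1\wedge|R^\cI_J|^{q/2}.
\]
Then $\omega$ is superadditive and $\E\omega_{0,T}\lesssim1$. A grid interval $[s,t]$ is the union of its maximal tree intervals $J$, at most four in each generation. For these,
\[
\sum_J|R^\cI_J|\lesssim(1+\sup|R^\cI|)\,\omega_{s,t}^{2/q},\qquad\sum_J|\delta X_J|\lesssim\sum_j(\mu_{s,t}\wedge2^{1-j})^\alpha\lesssim\mu_{s,t}^{1/q}.
\]
Now $\delta\cI_{s,t}=\sum_J(R^\cI_J+Z_{J_-}\delta X_J)$ and $R^\cI_{s,t}=\sum_J(R^\cI_J+\delta Z_{s,J_-}\delta X_J)$. So the $q$-variation of $\cI$ on $\cP$ is $O((1+\sup|R^\cI|)\omega_{0,T}^{2/q}+1)$. The $q/2$-variation of $R^\cI$ on $\cP$ obeys the same bound, with the last $1$ replaced by the $q$-variation of $Z$. Along the dyadic grids these variations increase to the full ones, while $\liminf\omega_{0,T}<\infty$ almost surely by Fatou's lemma.
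\end{proof}

\subsection{A Kolmogorov criterion and Doob--Meyer decomposition at stopping times}

\begin{definition}
Let $\zeta_{S,U}\ge0$ be random variables indexed by the finitely valued stopping times $S\le U$ in $[0,T]$. We call $\zeta$ \emph{clocked} if for every $\theta<2\alpha$ close enough to $2\alpha$ there is a constant $C$ with the following property. Each grid $\cP$ carries a non-decreasing random function $\Lambda\ge0$, not necessarily adapted, such that $\E\Lambda_T\le C$ and
\[
\zeta_{S,U}\le(\E_S\,\delta\Lambda_{S,U})^\theta\qquad\text{for all $\cP$-valued }S\le U.
\]
\end{definition}

Sums and constant multiples of clocked families are clocked. The next two propositions are proved in Appendix \ref{app}.

\begin{proposition}\label{prop:kolm}
Let $n>p$.
\begin{enumerate}[label=(\roman*)]
\item Let $g$ be a c\`adl\`ag adapted process in a normed space with $\|\delta g_{s,t}\|_{2,n,s}\lesssim\mu_{s,t}^\alpha$. Then $\E_S|\delta g_{S,U}|^2$ is clocked and $g\in V^{p+}$.
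\item If $(f,f')$ lies in $\sV^{2,n}\Lip^\gamma$ or $\sW^{2,n}\Lip^\gamma$ and $Y$ is adapted, then $|\E_SR^f_{S,U}(Y_S)|$ is clocked. So is $|\E_SR^Z_{S,U}|$ for $(Z,Z')\in\sV^{2,n}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:DM}
Let $(Z,Z')$ be c\`adl\`ag and adapted with $Z_t,Z'_t\in L^2$ for all $t$. If $\E_S|\delta Z'_{S,U}|^2+|\E_SR^Z_{S,U}|$ is clocked, then $(Z,Z';G)\in\sH^{p+}$ for some martingale $G$.
\end{proposition}

Together they give the following result. It is false for $n\le p$, by Example \ref{ex:p}.

\begin{theorem}\label{thm:embed}
If $n>p$, then for every $(Z,Z')\in\sV^{m,n}$ there is a martingale $G$ with $(Z,Z';G)\in\sH^{p+}$.
\end{theorem}

\section{A discrete approach to rough stochastic differential equations}\label{sec:main}

\begin{assumption}\label{ass}
The variable $\xi$ is $\rF_0$-measurable and $N$ is a semimartingale. The coefficients $b,\sigma$ are predictable,\footnote{A progressively measurable $b$ agrees with a predictable one outside a $\mathrm dt\otimes\mathrm d\P$-null set.} and Lipschitz and of linear growth uniformly in $(t,\omega)$. Moreover, one of the following holds.
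\begin{enumerate}[label=\Roman*.]
\item $b,\sigma$ are bounded and $(f,f')\in\sW_\loc\Lip^\gamma$.
\item $f_t(y)=A_ty$ and $f'_t(y)=A'_ty$ with $(A,A')\in\sW_\loc$.
\end{enumerate}
\end{assumption}

By Lemma \ref{lem:loc}, this covers stochastic controlled vector fields for all $m,n$, pathwise controlled fields, and linear fields given by an SCRP or an RSM.

\begin{definition}
For a c\`adl\`ag adapted $Y$ put $Z=f(Y)$ and $Z'=Df(Y)f(Y)+f'(Y)$. Suppose that $\int(Z,Z')\dd\bX$ exists and that \eqref{eq:RSDE} holds with it as the last term. We call $Y$
\begin{enumerate}[label=(\roman*)]
\item a \emph{solution} if $(Z,Z')\in\sW_\loc$;
\item an \emph{$L^0$-solution} if $(Z,Z';G)\in\sH^{p+}$ for some local martingale $G$;
\item an \emph{$L^{m,n}$-solution}, or mixed-moment solution, if $(Z,Z')\in\sV^{m,n}$ and $\int\sigma(Y_-)\dd N\in\cM^{m,n}$;
\item a \emph{good} $L^{m,n}$-solution if both (ii) and (iii) hold.
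\end{enumerate}
\end{definition}

Items (ii)--(iv) follow \cite[Definition 4.1]{DFP}, with local martingales as in \cite{FZK}. For the coefficients of \cite{DFP}, that definition prescribes a formula for $G$, and we recover it in Theorems \ref{thm:linear} and \ref{thm:bounded}.

For a grid $\cP$, the \emph{scheme} $Y^\cP$ is the solution of \eqref{eq:RSDE} with the last term replaced by $\cI^\cP(Z,Z')$. It is defined cell by cell, by \ref{F3}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, equation \eqref{eq:RSDE} has a unique solution $Y$. It is the u.c.p.\ limit of $Y^\cP$ under refinement. Every $L^0$-solution, and every $L^{m,n}$-solution for any $m,n$, is indistinguishable from $Y$.
\end{theorem}

In the proof we absorb the drift, replacing $N$ by $(t,N)$ and $\sigma$ by $(b,\sigma)$. We call the data \emph{$(m,n)$-regular} if $\sigma$ is bounded, $(f,f')\in\sW^{m,n}\Lip^\gamma$, $N\in\cH^2$ and, uniformly over predictable $|H|\le1$,
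\begin{equation}\label{eq:noise}
\Big\|\int_s^tH\dd N\Big\|_{m,n,s}^2+\Big\|\E_s\int_s^tH\dd N\Big\|_{n/2}\lesssim\mu_{s,t}^{2\alpha}.
\end{equation}
For $m=n=2$ this holds for every $N=M+F\in\cH^2$: take a gauge dominating a multiple of the increments of $\E([M]+|F|+|F|^2)$. For general $m,n$ it holds for $(t,M)$ with $M\in\cM^{m,n}$, by the conditional BDG inequality.

\subsection{A priori estimates}
Put $\phi(x)=|x|^2\wedge|x|$, so that $\phi(x+y)\le4\phi(x)+4\phi(y)$. We always take $Y'=Z$ in $R^Y$. Then
\begin{equation}\label{eq:comp}
R^Z_{s,t}=Df_s(Y_s)R^Y_{s,t}+R^f_{s,t}(Y_s)+Q_{s,t},\qquad Q_{s,t}=f_t(Y_t)-f_t(Y_s)-Df_s(Y_s)\delta Y_{s,t}.
\end{equation}
Use Taylor's formula if $|\delta Y_{s,t}|\le1$, and the bounds on $f$, $Df$, $f'$ otherwise. With a constant depending only on $\sup_t\nu_t$, this gives
\begin{equation}\label{eq:taylor}
|\delta Z_{s,t}|^2+|\delta Z'_{s,t}|^2+|Q_{s,t}|\lesssim\phi(\delta Y_{s,t})+\Gamma_{s,t}^2.
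\end{equation}

\begin{lemma}\label{lem:apriori}
For $(m,n)$-regular data, the scheme $Y=Y^\cP$ satisfies, for all $s<t$ in $\cP$,
\begin{equation}\label{eq:apriori}
e_{s,t}+\|\phi(\delta Y_{s,t})\|_{m/2,n/2,s}+\|\E_sR^Y_{s,t}\|_{n/2}\lesssim\mu_{s,t}^{2\alpha}.
\end{equation}
Any solution with $(Z,Z')\in\sW$ satisfies \eqref{eq:apriori} with $m=n=2$, for all $s<t$.
\end{lemma}

\begin{proof}
Suppose that Lemma \ref{lem:sew} applies on $[s,t]$ with some $\kappa$. Then
\[
R^Y_{s,t}=\int_s^t\sigma(Y_-)\dd N+Z'_s\X_{s,t}+W^1+W^2,
\]
and hence
\[
\phi(\delta Y_{s,t})\lesssim\Big|\int_s^t\sigma(Y_-)\dd N\Big|^2+\mu_{s,t}^{2\alpha}+|W^1|+|W^2|^2.
\]
The point is that $W^1$ appears to the first power. By \eqref{eq:noise}, \eqref{eq:comp} and \eqref{eq:taylor}, the left side of \eqref{eq:apriori} is at most
\begin{equation}\label{eq:close}
C(1+\kappa\mu_{s,t}^\alpha)\mu_{s,t}^{2\alpha},
\end{equation}
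with $C\ge1$ independent of $\kappa$. Fix $h$ with $Ch^\alpha\le1/2$. Let $\kappa\ge1$ be minimal such that $e_{s,t}\le\kappa\mu_{s,t}^{2\alpha}$ for all grid intervals with $\mu_{s,t}\le h$. It is finite, because the grid is finite and $Z,Z'$ are bounded. By \eqref{eq:close}, $\kappa\le C+\kappa/2$. If $\mu_{s,t}>h$, then $e_{s,t}\lesssim1\lesssim\mu_{s,t}^{2\alpha}$. So Lemma \ref{lem:sew} applies on all grid intervals with a constant independent of $\cP$, and \eqref{eq:close} gives \eqref{eq:apriori}.

For a solution with $(Z,Z')\in\sW$, apply Lemma \ref{lem:sew} to its Riemann sums and pass to the limit in $L^1$, by Proposition \ref{prop:int}.
\end{proof}

\subsection{A stability estimate in probability}

For a linear coefficient $(A,A')$ we write $B=A'+AA$, so that $(Z,Z')=(AY,BY)$.

\begin{lemma}\label{lem:stab}
Fix $N\in\cH^2$, a gauge, $K\ge1$ and $\eta>0$. There is a constant $C_\eta$ such that the following holds for every grid $\cP$ and every $\eps>0$. Let $A,A'$ be adapted and bounded by $K$, and suppose that for $s<t$ in $\cP$
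\begin{equation}\label{eq:A}
\E|\delta A_{s,t}|^2\le K\mu_{s,t}^{2\alpha},\qquad\E|\delta A'_{s,t}|\le K\mu_{s,t}^{(\gamma-2)\alpha},\qquad\E|\E_sR^A_{s,t}|\le K\mu_{s,t}^{(\gamma-1)\alpha}.
\end{equation}
Let $D,E$ be c\`adl\`ag and adapted, $\Sigma$ predictable, and $\rho_t=\eps+\sup_{s\le t}|D_s|$. If
\[
D=\int\Sigma\dd N+\cI^\cP(AD,BD)+E,\qquad|\Sigma_t|\le K\rho_{t-},\qquad\|E\|_\cP\le\eps,
\]
then $\P(\rho_T>C_\eta\eps)\le3\eta$.
\end{lemma}

\begin{proof}
The process $\tilde N=\int(\Sigma/\rho_-)\dd N$ has $\cH^2$-norm $O(1)$. Since $\rho$ is increasing, integration by parts gives
\begin{equation}\label{eq:parts}
\Big|\int_r^t\Sigma\dd N\Big|\le2\rho_t\sup_{u\in[r,t]}|\delta\tilde N_{r,u}|.
\end{equation}

\emph{Step 1: a seminorm.} Build the tree on $[0,T]$. As $1-2\alpha<1/2$, Markov's inequality gives $\lambda=\lambda(\eta)\ge1$ such that
\[
\Omega_0=\Big\{\sum_{J\in\cC_j}|\delta A_J|^2\le\lambda^22^{j/2}\text{ for all }j\Big\}
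\]
has probability at least $1-\eta$. For a process $V$ and a family $(\zeta_J)_{J\in\cC_j}$ put
\[
\|V\|_\rho=\E\Big[\1_{\Omega_0}\sup_t\frac{|V_t|}{\rho_t}\Big],\qquad[\zeta]_j=\sup_H\Big\|\sum_{J\in\cC_j,\,J_+\le\cdot}H_J\zeta_J\Big\|_\rho,
\]
with the supremum over multipliers. Applying $\rF_{J_-}$-measurable linear maps of norm at most $c$ multiplies $[\zeta]_j$ by at most $c$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $|\zeta_J|\le\rho_{J_+}c_J$, then $[\zeta]_j\le\E\sum_Jc_J$;
\item $\|(\sum_{J_+\le\cdot}|\zeta_J|^2)^{1/2}\|_\rho\lesssim[\zeta]_j$, by averaging over signs and Khintchine's inequality;
\item $[(\rho_{J_-}\zeta_J)_J]_j$ is at most twice the right side of \eqref{eq:doob}, by Abel summation.
\end{enumerate}

\emph{Step 2: fine scales.} Let $\Xi$ and $\Theta$ belong to the pair $(AD,BD)$, and put $W=\delta D-\Xi$. For $I\in\cC_k$, \eqref{eq:tree} gives
\[
W_I=\int_I\Sigma\dd N+\delta E_I+\sum_{j>k}\sum_{J\in\cC_j,\,J\subset I}\Theta_J.
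\]
A multiplier on $\cC_k$ induces one on each later generation and on the cells. Apply \eqref{eq:parts} to the product of $\Sigma$ with the multiplier, and use $\rho\ge\eps$ for $E$. We obtain
\begin{equation}\label{eq:rec1}
[W]_k\le C+\sum_{j>k}[\Theta]_j.
\end{equation}
Let $J=[s,t]\in\cC_j$ and $h=2^{1-j}$. The product rule reads
\begin{equation}\label{eq:product}
R^{AD}_J=R^A_JD_s+A_s(\delta D_J-A_sD_s\delta X_J)+\delta A_J\,\delta D_J.
\end{equation}
Inserting $\delta D_J=\Xi_J+W_J$, we find
\begin{align*}
R^{AD}_J&=R^A_JD_s+A_sW_J+\delta A_JW_J+O\big(\rho_s(h^{2\alpha}+h^\alpha|\delta A_J|)\big),\\
\delta(BD)_J&=B_sW_J+O\big(\rho_t(h^\alpha+|\delta A_J|+|\delta A'_J|)\big).
\end{align*}
In $\Theta_J$ these are multiplied by deterministic factors of size $O(h^\alpha)$ and $O(h^{2\alpha})$. By (a) and \eqref{eq:A}, the error terms contribute $O(h^{\gamma\alpha-1})$ to $[\Theta]_j$. By (c), the term $R^A_JD_s$ contributes
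\[
O\big(h^\alpha(h^{(\gamma-1)\alpha-1}+h^{\alpha-1/2})\big)=O(h^{\gamma\alpha-1}).
\]
The terms $A_sW_J$ and $B_sW_J$ contribute $O(h^\alpha[W]_j)$. By the Cauchy--Schwarz inequality on $\Omega_0$ and (b), the term $\delta A_JW_J$ contributes $O(\lambda h^{\alpha-1/4}[W]_j)$. Hence
\begin{equation}\label{eq:rec2}
[\Theta]_j\lesssim2^{-j(\gamma\alpha-1)}+\lambda2^{-j(\alpha-1/4)}[W]_j.
\end{equation}
Both $\gamma\alpha-1$ and $\alpha-1/4$ are positive, and $\cC_j$ is empty for large $j$. Downward induction in \eqref{eq:rec1} and \eqref{eq:rec2} gives $[W]_k\lesssim1$ for $k\ge k_0(\lambda)$. So $\sum_{j>k}[\Theta]_j\to0$ as $k\to\infty$, uniformly in the grid and the data. By Markov's inequality we can fix $k=k(\eta)$ such that, with probability at least $1-2\eta$,
\[
\sum_{j>k}\max_{u\le t}\Big|\sum_{J\in\cC_j,\,J_+\le u}\Theta_J\Big|\le\frac{\rho_t}{32}\qquad\text{for all }t.
\]
Let $a<c$ be consecutive in $\cP_k$ and $t\in(a,c]$. Use \eqref{eq:tree} on the intervals of $\cP_k$ before $a$. If $[a,c]$ is a cell, then $|\delta\cI^\cP_{a,t}|\lesssim\rho_a$. Otherwise $\mu_{a,c}\le2^{-k}$ and \eqref{eq:max} applies. For $k$ large enough we get, on the same event,
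\begin{equation}\label{eq:coarse}
|\cI^\cP(AD,BD)_t|\le C_k\rho_a+\rho_t/4.
\end{equation}

\emph{Step 3: a pathwise Gr\"onwall argument.} Along any increasing sequence of stopping times, the squared increments of $\tilde N$ have a sum of expectation $O(1)$. So the number of successive times at which $\tilde N$ has moved by $1/8$ has expectation $O(1)$. Add the points of $\cP_k$ to these times. Outside a further event of probability $\eta$, and with $C=C(\eta)$, we obtain a partition $0=r_0<\dots<r_l=T$ with
\[
l\le C,\qquad\sup|\tilde N|\le C,\qquad\sup|E|\le C\eps,\qquad|\delta\tilde N_{r_i,t}|\le1/8\quad\text{for }t\in[r_i,r_{i+1}).
\]
For $t\in(r_i,r_{i+1})$, \eqref{eq:parts} and \eqref{eq:coarse} give $|D_t|\le C'\rho_{r_i}+\rho_t/2$, and so $\rho_t\lesssim\rho_{r_i}$. At $t=r_{i+1}$ there is one more term, of size $\rho_{t-}|\Delta\tilde N_t|\lesssim\rho_{r_i}$. Thus $\rho_{r_{i+1}}\le C''\rho_{r_i}$. Since $\rho_0=\eps+|E_0|\lesssim\eps$, the claim follows.
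\end{proof}

\subsection{Well-posedness}

\begin{proposition}\label{prop:regular}
For $(m,n)$-regular data, $Y^\cP$ converges u.c.p.\ under refinement to a solution with $(Z,Z')\in\sW^{m,n}$. It is the only solution with $(Z,Z')\in\sW$.
\end{proposition}

\begin{proof}
Let $\bar Y=Y^\cP$. Let $Y$ be either a scheme on a finer grid or a solution with $(Z,Z')\in\sW$. Put $D=Y-\bar Y$ and, for $r\in[0,1]$, $Y^r=\bar Y+rD$ and $(Y^r)'=rZ+(1-r)\bar Z$. Define
\[
A=\int_0^1Df(Y^r)\dd r,\qquad A'=\int_0^1\big(D^2f(Y^r)(Y^r)'+Df'(Y^r)\big)\dd r.
\]
Differentiating $f(Y^r)$ and $Df(Y^r)(Y^r)'+f'(Y^r)$ in $r$ shows that $Z-\bar Z=AD$ and $Z'-\bar Z'=BD$.

Let $\Phi=\phi(\delta Y_{s,t})+\phi(\delta\bar Y_{s,t})+\Gamma_{s,t}^2$. Since $D^2f$ and $Df'$ are bounded and $(\gamma-2)$-H\"older, the argument for \eqref{eq:comp} and \eqref{eq:taylor} gives $|\delta A_{s,t}|^2\lesssim\Phi$, $|\delta A'_{s,t}|\lesssim\Phi^{(\gamma-2)/2}$ and
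\[
R^A_{s,t}=\int_0^1\big(D^2f_s(Y^r_s)R^{Y^r}_{s,t}+R^{Df}_{s,t}(Y^r_s)\big)\dd r+O\big(\Phi+\Phi^{(\gamma-1)/2}\big).
\]
So \eqref{eq:A} follows from Lemma \ref{lem:apriori} and Jensen's inequality. Let $\Sigma=\sigma(Y_-)-\sigma(\bar Y_-)$, and let $E$ be the rough term of $Y$ minus $\cI^\cP(Z,Z')$. By Lemma \ref{lem:refine} or Proposition \ref{prop:int}, $\|E\|_\cP\lesssim|\cP|_\mu^{3\alpha-1}$. Lemma \ref{lem:stab} yields
\[
\P\Big(\sup_t|Y_t-Y^\cP_t|>C_\eta|\cP|_\mu^{3\alpha-1}\Big)\le3\eta.
\]
This proves uniqueness, and shows that the schemes converge. Call their limit $Y$. The bound on $e_{s,t}$ in \eqref{eq:apriori} passes to the limit by Fatou's lemma, so $(Z,Z')\in\sW^{m,n}$. For $\cP'\supset\cP$, the scheme $Y^{\cP'}$ satisfies the equation of the scheme on $\cP$ up to an error $E$ with $\E\sup|E|\lesssim|\cP|_\mu^{3\alpha-1}$. Refining first $\cP'$ and then $\cP$ shows that $Y$ solves \eqref{eq:RSDE}.
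\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi_k$ be smooth and compactly supported, with values in $[0,1]$ and equal to $1$ on $\{|y|\le k+2\}$. By \ref{F1} and Lemma \ref{lem:loc}, for arbitrarily large $\tau$ and all smaller stopping times, the \emph{truncated data}
\[
\chi_k\sigma,\qquad\chi_k\1_{[0,\tau)}(f,f'),\qquad N^{\tau-}
\]
are $(2,2)$-regular for every $k$. This holds in both cases I and II.

\emph{Uniqueness.} Given two solutions, choose $\tau$ and $k$ such that in addition both satisfy $|Y|\le k$ on $[0,\tau)$ and $\1_{[0,\tau)}(Z,Z')\in\sW$. For each of them,
\[
\tilde Y=\xi+\int\sigma(Y_-)\dd N^{\tau-}+\int\1_{[0,\tau)}(Z,Z')\dd\bX
\]
equals $Y$ on $[0,\tau)$. Hence $\tilde Y$ solves the truncated equation, with integrand in $\sW$. By Proposition \ref{prop:regular} the two solutions agree on $[0,\tau)$, and therefore everywhere.

\emph{Existence.} We claim that
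\begin{equation}\label{eq:tight}
\lim_{k\to\infty}\limsup_\cP\P\big(\sup_t|Y^\cP_t|>k\big)=0.
\end{equation}
Changing the data on an event of small probability, we may assume that $\xi$ is bounded, that $N\in\cH^2$, and that the coefficient lies in $\sW\Lip^\gamma$ or $\sW$. In case I the claim then follows from Proposition \ref{prop:regular}. In case II it follows from Lemma \ref{lem:stab} with $D=Y^\cP$, $E\equiv\xi$ and $\eps=1+\|\xi\|_\infty$.

Choose $\tau_k$ as above with $\P(\tau_k<\infty)\to0$, and let $Y^k$ solve the equation truncated by $\chi_k$ and $\tau_k$. Its scheme agrees with $Y^\cP$ before $\tau_k$, as long as $|Y^\cP|\le k+1$. By \eqref{eq:tight}, $Y^\cP$ is therefore Cauchy in u.c.p. Its limit $Y$ equals $Y^k$ on $[0,\tau_k')$, where $\tau_k'=\tau_k\wedge\inf\{t:|Y_t|\ge k\}$. As $\P(\tau_k'<\infty)\to0$, the process $Y$ satisfies \eqref{eq:RSDE}, and $(Z,Z')\in\sW_\loc$ by Lemma \ref{lem:loc}.

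\emph{Consistency.} By Lemma \ref{lem:loc}, an $L^{m,n}$-solution is a solution. An $L^0$-solution is a solution once $p$ is replaced by some $q\in(p,\gamma)$. This replacement preserves Assumption \ref{ass} and enlarges $\sW_\loc$, so uniqueness for $q$ applies.
\end{proof}

From now on the drift is written separately again. Fix a decomposition of $N$ into a local martingale $M$ and a process of finite variation, with $M=N$ if $N$ is a martingale. Put $M^Y=\int\sigma(Y_-)\dd M$. By Proposition \ref{prop:int} and \ref{F2}, the solution satisfies
\begin{equation}\label{eq:paths}
Y\in V^{p+},\qquad\text{and}\qquad R^Y-\delta M^Y\in V^{p/2+}\quad\text{whenever }Z\in V^{p+}.
\end{equation}

\section{On good solutions of semi-linear RSDEs}\label{sec:linear}

\begin{theorem}\label{thm:linear}
Let case II of Assumption \ref{ass} hold, and let $Y$ be the solution.
\begin{enumerate}[label=(\roman*)]
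\item Suppose that $(A,A';G^A)\in\sH^{p+}$ for some $G^A$, as is the case for all $(A,A')\in\sV^{m,n}$ with $n>p$. Then $Y$ is an $L^0$-solution, with $G=\int A_-\dd M^Y+\int\mathrm dG^A\,Y_-$. In particular every mixed-moment solution is good.
\item If $(A,A')\in\sV^{m,\infty}$ is bounded, $N\in\cM^{m,\infty}$ and $\xi\in L^m$, then $Y$ is a good $L^{m,m}$-solution.
\end{enumerate}
\end{theorem}

The following standard estimate replaces an $L^\infty$-bound on $\langle N\rangle$.

\begin{lemma}\label{lem:ito}
Let $N\in\cM^{m,\infty}$, let $\rho\ge0$ be adapted, c\`adl\`ag and increasing, and let $H$ be predictable with $|H|\le\rho_-$. Then
\[
\Big\|\sup_{r\in[s,t]}\Big|\int_s^rH\dd N\Big|\Big\|_m\lesssim\mu_{s,t}^\alpha\|\rho_{t-}\|_m.
\]
\end{lemma}

\begin{proof}
Let $\Upsilon^{(2)}=\langle N\rangle$ and, if $m>2$, $\Upsilon^{(m)}=\sum|\Delta N|^m$. For $k\in\{2,m\}$, the BDG inequality and right-continuity give $\E_S\,\delta\Upsilon^{(k)}_{S,t}\lesssim\mu_{s,t}^{k\alpha}$ for all stopping times $S$ in $[s,t]$. By optional projection,
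\[
\E_S\int_S^t\rho_-^k\dd\Upsilon^{(k)}=\E_S\Big[\rho_S^k\,\delta\Upsilon^{(k)}_{S,t}+\int_{(S,t)}\delta\Upsilon^{(k)}_{u,t}\dd\rho^k_u\Big]\lesssim\mu_{s,t}^{k\alpha}\,\E_S\rho_{t-}^k.
\]
This suffices if $m=2$. For $m>2$ we use two classical facts \cite{DM,LLP}. By the Garsia--Neveu lemma, a predictable increasing process that starts at zero and has potential at most $\E_S\zeta$ has $L^{m/2}$-norm $O(\|\zeta\|_{m/2})$. By the Burkholder--Rosenthal inequality, a martingale $L$ satisfies $\E\sup|L|^m\lesssim\E\langle L\rangle_T^{m/2}+\E\sum|\Delta L|^m$. Apply the first to $\int_s^\cdot\rho_-^2\dd\langle N\rangle$ and the second to $L=\int_s^{\cdot\wedge t}H\dd N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
(i) SCRPs with $n>p$ are covered by Theorem \ref{thm:embed}. Since $A,A',Y\in V^{p+}$, also $Z,Z'\in V^{p+}$. By \eqref{eq:product} with $D=Y$ and by \eqref{eq:paths},
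\[
R^Z_{s,t}-\delta G^A_{s,t}Y_s-A_s\delta M^Y_{s,t}\in V^{p/2+}.
\]
Now \ref{F2} gives $R^Z-\delta G\in V^{p/2+}$. The last claim follows from Theorem \ref{thm:main}.

(ii) We bound the scheme $Y=Y^\cP$ for $|\cP|_\mu\le h$, with $h$ small. Put $\rho_t=1+\sup_{r\le t}|Y_r|$. We may assume $\rho_T\in L^m$. Indeed this holds if $b,\sigma$ are multiplied by $\chi_k$, and the bound on $\|\rho_T\|_m$ obtained below is uniform in $k$.

Let $[a,c]$ be a grid interval with $\mu_{a,c}\le h$. Put $y=\|\rho_c\|_m$, and let $\kappa$ be minimal such that $\|\delta\cI^\cP_{s,t}-\Xi_{s,t}\|_m\le\kappa\mu_{s,t}^{2\alpha}$ for all grid points $s<t$ in $[a,c]$. By Lemma \ref{lem:ito},
\[
\|\delta Y_{s,t}\|_m\lesssim(y+\kappa h^\alpha)\mu_{s,t}^\alpha,\qquad\|\E_sR^Y_{s,t}\|_m\lesssim(y+\kappa)\mu_{s,t}^{2\alpha}.
\]
Use $\delta Z_{s,t}=A_t\delta Y_{s,t}+\delta A_{s,t}Y_s$, the same identity for $Z'=BY$, and \eqref{eq:product}. As the conditional moments of $A$ and $B$ are in $L^\infty$,
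\begin{equation}\label{eq:linZ}
\|\delta Z_{s,t}\|_m+\|\delta Z'_{s,t}\|_m\lesssim(y+\kappa h^\alpha)\mu_{s,t}^\alpha,\qquad\|\E_sR^Z_{s,t}\|_m\lesssim(y+\kappa)\mu_{s,t}^{2\alpha}.
\end{equation}
For the tree on $[s,t]$, the BDG inequality gives
\[
\Big\|\max_u\Big|\sum_{J\in\cC_j,\,J_+\le u}\Theta_J\Big|\Big\|_m\lesssim2^j(y+\kappa)h_j^{3\alpha}+2^{j/2}(y+\kappa h^\alpha)h_j^{2\alpha}.
\]
The sum over $j$ is $O((y+\kappa h^\alpha)\mu_{s,t}^{2\alpha})$. By \eqref{eq:tree}, $\kappa\lesssim y+\kappa h^\alpha$, so $\kappa\lesssim y$ for small $h$. Then \eqref{eq:max} and Lemma \ref{lem:ito} give $y\le\|\rho_a\|_m+Ch^\alpha y$. So $\|\rho_c\|_m\le2\|\rho_a\|_m$ for small $h$.

Next let $[a,c]$ be a cell of any mass. For $r<c$ we have $\mu_{a,r}\le h$, so $\|\rho_r\|_m\le C\|\rho_a\|_m+Ch^\alpha\|\rho_r\|_m$. Hence $\|\rho_{c-}\|_m\lesssim\|\rho_a\|_m$, and $\|\rho_c\|_m\lesssim\|\rho_{c-}\|_m$ by Lemma \ref{lem:ito}.

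Take the tree on $[0,T]$ and fix $j$ with $2^{-j}\le h$. Each of the at most $2^{j+1}$ intervals of $\cP_j$ is of one of these two kinds, so $\|\rho_T\|_m\lesssim1$. Thus \eqref{eq:linZ} holds with $y+\kappa\lesssim1$ when $\mu_{s,t}\le h$, and trivially so when $\mu_{s,t}>h$. These bounds pass to the solution by uniform integrability and Fatou's lemma. So $(Z,Z')\in\sV^{m,m}$, and $M^Y\in\cM^{m,m}$ by Lemma \ref{lem:ito}. The solution is good by (i).
\end{proof}

\section{Good solutions of RSDEs with bounded coefficients}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
Let case I of Assumption \ref{ass} hold, and let $Y$ be the solution.
\begin{enumerate}[label=(\roman*)]
\item If $(f,f')$ is pathwise controlled, then $Y$ is an $L^0$-solution, with $G=\int Df_-(Y_-)\dd M^Y$.
\item If $(f,f')$ lies in $\sV^{m,n}\Lip^\gamma$ or $\sW^{m,n}\Lip^\gamma$ with $n>p$, then $Y$ is an $L^0$-solution.
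\item Let $4\le n\le\infty$ and $N\in\cM^{m,n}$. Let $(f,f')\in\sW^{m,n}\Lip^\gamma$, which holds for every field in $\sV^{m,n}\Lip^\gamma$ with $\nu$ bounded by a constant. Then $Y$ is a good $L^{m\wedge\frac n2,\frac n2}$-solution.
\end{enumerate}
In cases (i) and (ii), every mixed-moment solution is good, whatever its exponents.
\end{theorem}

\begin{proof}
In both (i) and (ii) we have $\Gamma\in V^{p+}$, in the second case by Proposition \ref{prop:kolm} applied to $\mathbf f$. By \eqref{eq:taylor} and \eqref{eq:paths}, the processes $Z$, $Z'$ and $Df(Y)$ lie in $V^{p+}$, and $Q\in V^{p/2+}$. By \eqref{eq:comp} and \eqref{eq:paths},
\[
\zeta_{s,t}:=R^Z_{s,t}-Df_s(Y_s)\delta M^Y_{s,t}-R^f_{s,t}(Y_s)\in V^{p/2+}.
\]
Now (i) follows from \ref{F2}.

(ii) Choose $\theta_k\uparrow2\alpha$ and adapted c\`adl\`ag increasing processes $\Upsilon^k$ with $|\delta Z'|^2+|\zeta|\le(\delta\Upsilon^k)^{\theta_k}$. By taking an infimum of countably many stopping times, we find arbitrarily large $\tau$ such that $\nu$ and each $\Upsilon^k$ are bounded on $[0,\tau)$, and $L=(M^Y)^{\tau-}$ is bounded and in $\cH^2$. In the notation of Lemma \ref{lem:loc},
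\[
R^{\tilde Z}_{S,U}=\1_{S<\tau}\big(Df_S(Y_S)\delta L_{S,U}+R^f_{S,U}(Y_S)\big)+O\big(\iota_{S,U}+\Gamma_{S,U}^2+\1_{U<\tau}|\zeta_{S,U}|\big),
\]
and $|\delta\tilde Z'_{S,U}|^2\lesssim\iota_{S,U}+\1_{U<\tau}|\delta Z'_{S,U}|^2$. We check that the conditional expectation of each term is clocked.
\begin{itemize}
\item For $R^f$ and $\Gamma^2$ this is Proposition \ref{prop:kolm}.
\item If $F$ is the finite variation part of $L$, then $|\E_S\delta L_{S,U}|\lesssim1\wedge\E_S\,\delta|F|_{S,U}$, and $1\wedge x\le x^\theta$. The term $\iota$ is treated in the same way.
\item For $\zeta$ and $|\delta Z'|^2$, take $k$ with $\theta_k\ge\theta$ and use a multiple of $(\Upsilon^k)^{\tau-}$ as the clock.
\end{itemize}
By Proposition \ref{prop:DM}, the killed pair is in $\sH^{p+}$ for some martingale. Take such stopping times $0=\tau_0\le\tau_1\le\cdots$ with $\P(\tau_i<\infty)\to0$, with martingales $G^i$, and put $G=\sum_i\int\1_{(\tau_{i-1},\tau_i]}\dd G^i$. The remainder $R^Z-\delta G$ has bounded paths and lies in $V^{p/2+}$ on each $[\tau_{i-1},\tau_i)$. Almost surely finitely many of these intervals cover $[0,T]$, so $(Z,Z';G)\in\sH^{p+}$.

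(iii) The data are $(m,n)$-regular. By Proposition \ref{prop:regular}, $(Z,Z')\in\sW^{m,n}\subset\sV^{m\wedge\frac n2,\frac n2}$, and $M^Y\in\cM^{m,n}$ by \eqref{eq:noise}. Since $n\ge4>p$, the solution is good by (ii).

The last statement follows from Theorem \ref{thm:main}.
\end{proof}

\section{On the optimality of the exponents}\label{sec:sharp}

Let $T=1$. For a large integer $\beta$ put $c_j(t)=\cos(2\pi\beta^jt)$ and
\[
X_t=\sum_{j\ge1}\beta^{-j\alpha}c_j(t),\qquad\X_{s,t}=\tfrac12(\delta X_{s,t})^2.
\]
This is an $\alpha$-H\"older rough path, and
\begin{equation}\label{eq:rough}
\limsup_{t\downarrow s}|\delta X_{s,t}|/(t-s)^\alpha\ge1/2\qquad\text{for all }s<1.
\end{equation}
Indeed, choose $t\in(s,s+\beta^{-j}]$ with $|c_j(t)-c_j(s)|\ge1$. The other terms contribute at most $\beta^{-j\alpha}\sum_{i\ge1}(2\pi\beta^{-i(1-\alpha)}+2\beta^{-i\alpha})\le\beta^{-j\alpha}/2$.

\begin{example}[The condition $n>p$]\label{ex:p}
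Let $\psi$ be continuous, compactly supported, smooth away from $0$, and equal to $\sin(\log|x|)/\log\log(1/|x|)$ near $0$. Then $|\psi'(x)|\lesssim1/|x|$. The $k$-th oscillation of $\psi$ has size of order $1/\log k$, so $\psi$ has infinite $q$-variation near $0$ for every $q$. Let $\vartheta$ be uniform on $(0,1)$, and let every $\rF_t$ be generated by $\vartheta$, so that local martingales are constant. For $g_t=\psi(t-\vartheta)$ and $h=t-s$,
\[
\E|\delta g_{s,t}|^p\lesssim\int_{\mathbb R}1\wedge(h/|x|)^p\dd x\lesssim h.
\]
Let $g^j_t$ be the mean of $g$ over $[t,t+\beta^{-j}]$, and define the paraproduct $f_t=\sum_j\beta^{-j\alpha}g^j_tc_j(t)$, with $f'=g$. Then
\[
R^f_{s,t}=\sum_j\beta^{-j\alpha}\big(\delta g^j_{s,t}\,c_j(t)+(g^j_s-g_s)(c_j(t)-c_j(s))\big).
\]
If $w$ is a modulus of continuity of $g$ in some norm, the $j$-th term has norm
\[
O\big(\beta^{-j\alpha}(1\wedge\beta^jh)\,w(h\vee\beta^{-j})\big).
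\]
In $L^p$ this gives $\|R^f_{s,t}\|_p\lesssim h^{2\alpha}$, since $2\alpha<1$. Pathwise it gives $R^f_{s,t}=o(h^\alpha)$. So $(f,f')$ is bounded and lies in $\sV^{m,n}$ for all $m\le n\le p$. Viewed as a field that does not depend on $y$, it yields the $L^{m,n}$-solution $Y=\int(f,f')\dd\bX$. This solution is not good, as $Z'=g$ lies in no $V^q$.

No other choice of derivative helps. Suppose $(f,\tilde g;G)\in\sH^q$ with $q<2p$. An increasing function is differentiable almost everywhere, so $\delta f_{s,t}-\tilde g_s\delta X_{s,t}=O(h^{2/q})=o(h^\alpha)$ for almost every $s$. By \eqref{eq:rough}, $\tilde g=g$ almost everywhere, and hence on $[0,1)$ by right-continuity. This is a contradiction. Adding a constant coordinate turns the example into a linear equation.
\end{example}

\begin{example}[The exponent $n/2$ and the condition $n\ge4$]\label{ex:half}
Let $n<\infty$ and $\bar n=n\vee p$. Let $\ell$ be a random integer with $\P(\ell=j)=P_j$ proportional to $(j\log^2(j+1))^{-\bar n/p}$, $j\ge1$. Put $t_j=1-2^{-j}$. Let $N$ have a single jump, at time $t_\ell$, equal to an independent symmetric sign. The filtration is generated by $N$, with $\ell$ known at time $0$. Then
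\[
\|\delta N_{s,t}\|_{\bar n}^p\le\sum_{s<t_j\le t}P_j^{p/\bar n},
\]
and the full series converges. So $N\in\cM^{m,n}$ for every $m\le n$. Consider
\[
\mathrm dY^1=\mathrm dN,\qquad\mathrm dY^2=\cos(Y^1)\dd\bX,\qquad Y_0=0.
\]
Here $Z=(0,\cos N)$ and $Z'=0$, so $|\E_{t_{j-1}}R^Z_{t_{j-1},t_j}|=(1-\cos1)\1_{\ell=j}$. An $L^{m',n'}$-solution therefore requires $\sum_jP_j^{p/(2n')}<\infty$, that is, $2n'\le\bar n$. As $2n'\ge4>p$, this forces $n'\le n/2$. For $n<4$ there is no mixed-moment solution at all.
\end{example}

\begin{example}[The condition $n=\infty$ for linear coefficients]\label{ex:linear}
Let $\ell$ be $\rF_0$-measurable with $\P(\ell=j)$ proportional to $e^{-j^2}$, $j\ge1$. Put $A_t=-\sin(2\pi\beta^\ell t)$ and $A'=0$. Then $A$ is bounded and its Lipschitz constant has all moments, so $(A,A')\in\sV^{m,n}$ for all finite $n$. The equation $\mathrm dY=AY\dd\bX$, $Y_0=1$, is solved pathwise by $Y_t=\exp(\int_0^tA\dd X)$. By integration by parts and orthogonality,
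\[
Y_1=\exp\big(\pi\beta^{\ell(1-\alpha)}\big),
\]
which has no moment of positive order. The integral of an SCRP is in $L^2$ \cite[Lemma 4.3]{AP}. By Theorem \ref{thm:main}, there is thus no mixed-moment solution.
\end{example}

\appendix
\section{Technical results on stopping times}\label{app}

\subsection{Counting oscillations}

\begin{lemma}\label{lem:count}
Let $\theta\in(0,1)$, and let $\zeta_{s,t}\ge0$ be adapted and right-continuous, with bounded paths and $\zeta_{t,t}=0$. Suppose that, for an adapted increasing process $\Upsilon$,
\[
\zeta_{s,t}\le\zeta_{u,s}+\zeta_{u,t}+(\delta\Upsilon_{u,t})^\theta\qquad(u\le s\le t).
\]
Suppose also that $\E\sum_{i=1}^k\zeta_{U_{i-1},U_i}\lesssim k^{1-\theta}$ for all $k$ and all stopping times $U_0\le\dots\le U_k$ with values in a dyadic grid. Then $\zeta\in V^{1/\theta+}$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and a dyadic grid. Let $U_0=0$, and let $U_{i+1}$ be the first grid point $t>U_i$ with $\zeta_{U_i,t}\vee(\delta\Upsilon_{U_i,t})^\theta>\lambda$. We call this a success, and put $U_{i+1}=T$ if there is no such point. If $\zeta_{s,t}>3\lambda$ for grid points $s<t$, then $(s,t]$ contains a success. If there are $k$ successes and $\delta\Upsilon_{0,T}\le k\lambda^{1/\theta}/2$, at least $k/2$ of them are due to $\zeta$. Let $\mathcal N_\lambda$ be the largest number of non-overlapping intervals with dyadic endpoints on which $\zeta>3\lambda$. By Markov's inequality, and letting the grid increase,
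\[
\P\big(\mathcal N_\lambda\ge k,\ \delta\Upsilon_{0,T}\le k\lambda^{1/\theta}/2\big)\lesssim\lambda^{-1}k^{-\theta}.
\]
Take $\lambda=2^{-l}$ and $k=\lceil2^{lr}\rceil$ with $r>1/\theta$. By the Borel--Cantelli lemma, $\mathcal N_{2^{-l}}\le2^{lr}$ for all large $l$. So $\zeta\in V^{r'}$ for all $r'>r$.
\end{proof}

In particular, for a c\`adl\`ag adapted process $g$,
\begin{equation}\label{eq:clockvar}
\E_S|\delta g_{S,U}|^2\text{ is clocked}\quad\Longrightarrow\quad g\in V^{p+}.
\end{equation}
Indeed, Jensen's inequality gives $\E\sum_{i\le k}|\delta g_{U_{i-1},U_i}|\lesssim k^{1-\theta/2}$, and the lemma applies with $\Upsilon=0$.

\subsection{Proof of the Kolmogorov criterion}

\begin{proof}[Proof of Proposition \ref{prop:kolm}]
Build the tree on $[0,T]$ in a grid $\cP$, and put $\cP_{-1}=\{T\}$. A point $v\in\cP_j\setminus\cP_{j-1}$ has \emph{level} $j(v)=j$. Let $\bar v$ be the first point of $\cP_{j-1}$ after $v$, so that $\mu_{v,\bar v}\le2^{1-j}$. For $r\in\cP$ let $r^j$ be the first point of $\cP_j$ in $[r,T]$. Either $r^j=r^{j-1}$, or $v=r^j$ has level $j$ and $\bar v=r^{j-1}$.

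Let $S\le U$ be $\cP$-valued stopping times. Note that $S^j=U^j$ unless $S^j<U$. For each $j$ with $S^j<U$, take $S^j$ with the sign $+$ and $U^j$ with the sign $-$, in each case only if the point has level $j$. Call the resulting random set $\Pi$. Telescoping from $S$ and from $U$ to $T$ gives, for any process $g$,
\[
\delta g_{S,U}=\sum_{v\in\Pi}\pm\delta g_{v,\bar v}.
\]
For $v\in\Pi$, the difference $g_v-g_S$ is a partial sum of the same terms. All these differences are thus bounded by $\Sigma_g=\sum_{v\in\Pi}|\delta g_{v,\bar v}|$. As $\Pi$ has at most two points of each level,
\[
\Sigma_g^2\lesssim\sum_{v\in\Pi}(1+j(v))^2|\delta g_{v,\bar v}|^2.
\]
Applying the telescoping identity to $f$ and to $X$, we also find, uniformly in $y$,
\[
R^f_{S,U}=\sum_{v\in\Pi}\pm\big(R^f_{v,\bar v}+(f'_v-f'_S)\delta X_{v,\bar v}\big)=\sum_{v\in\Pi}\pm R^f_{v,\bar v}+O(\Sigma_{f'}^2+\Sigma_X^2).
\]
For deterministic $v$, the event that $v$ belongs to $\Pi$ with a given sign lies in $\rF_v$ and implies $S\le v$. So we may condition the corresponding term on $\rF_v$ first. Hence the quantities in (i) and (ii) are $O(\E_S\sum_{v\in\Pi}a_v)$, where respectively
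\[
a_v=(1+j(v))^2\,\E_v|\delta g_{v,\bar v}|^2,\qquad a_v=(1+j(v))^2\big(\E_v\Gamma_{v,\bar v}^2+\bar\Gamma_{v,\bar v}+\mu_{v,\bar v}^{2\alpha}\big).
\]
The case of an SCRP is identical, without the variable $y$. In all cases $\|a_v\|_{n/2}\lesssim(1+j)^22^{-2\alpha j}$ at level $j$.

Since $n>p$, we can take any $\theta\in(2/n,2\alpha)$, and then $0<\eps<2\alpha/\theta-1$. For each $v$ of level $j$, place the mass $2^{\eps j}a_v^{1/\theta}$ at $v$ and also at its predecessor in $\cP_j$, if there is one. Let $\Lambda_t$ be the total mass in $[0,t)$. Then
\[
\E\Lambda_T\lesssim\sum_j2^{j(1+\eps-2\alpha/\theta)}(1+j)^{2/\theta}<\infty.
\]
If $v\in\Pi$, one of the two masses of $v$ lies in $[S,U)$. So $a_v\le(2^{-\eps j(v)}\delta\Lambda_{S,U})^\theta$, and $\sum_{v\in\Pi}a_v\lesssim(\delta\Lambda_{S,U})^\theta$. By Jensen's inequality the families are clocked. Finally $g\in V^{p+}$ by \eqref{eq:clockvar}.
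\end{proof}

\subsection{Proof of the Doob--Meyer decomposition}

\begin{proof}[Proof of Proposition \ref{prop:DM}]
By \eqref{eq:clockvar}, $Z'\in V^{p+}$. Fix $\theta\in(1/2,2\alpha)$ close to $2\alpha$, a grid $\cP$ and its clock $\Lambda$. On each cell $[u,v]$, replace $\delta\Lambda_{u,v}$ by $\E_u\delta\Lambda_{u,v}+\mu_{u,v}$. The new clock has the same properties, it is predictable on the grid, and $|\delta X|^2\lesssim(\delta\Lambda)^\theta$.

Let $G^\cP$ be the martingale on $\cP$ that starts at $0$ and has increments $\delta Z_{u,v}-\E_u\delta Z_{u,v}$ on the cells. Put $\tilde R=R^Z-\delta G^\cP$. Then $\tilde R$ satisfies \eqref{eq:chen}, we have $\E_S\tilde R_{S,U}=\E_SR^Z_{S,U}$, and $\tilde R_{u,v}=\E_uR^Z_{u,v}$ on each cell. In Steps 1 and 2 all stopping times are $\cP$-valued.

\emph{Step 1: bounded clock increments.} Let $w(h)$ be the least constant such that
\[
\E_S\big[|\tilde R_{S,U}-\E_S\tilde R_{S,U}|^2\big]\le w(h)^2\qquad\text{whenever }\delta\Lambda_{S,U}\le h.
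\]
For such $S,U$, let $S_1$ be the last grid point in $[S,U]$ with $\delta\Lambda_{S,S_1}\le h/2$. It is a stopping time, as $\Lambda$ is predictable. Let $S_2$ be the next grid point if $S_1<U$, and $S_2=U$ otherwise. Then $\delta\Lambda_{S_2,U}\le h/2$ and
\[
\tilde R_{S,U}=\tilde R_{S,S_1}+\tilde R_{S_2,U}+\E_{S_1}R^Z_{S_1,S_2}+\delta Z'_{S,S_1}\delta X_{S_1,S_2}+\delta Z'_{S,S_2}\delta X_{S_2,U}.
\]
Centre the first two terms by $\E_S$ and $\E_{S_2}$. They become orthogonal given $\rF_S$. The two centring terms and the last three terms have conditional $L^2$-norm $O(h^\theta)$. Hence $w(h)\le\sqrt2\,w(h/2)+Ch^\theta$. Since $w$ vanishes near $0$ and $\theta>1/2$, we get $w(h)\lesssim h^\theta$. Thus $\E_S|\tilde R_{S,U}|^2\lesssim h^{2\theta}$ whenever $\delta\Lambda_{S,U}\le h$.

\emph{Step 2: general stopping times.} Let $\lambda=\E_S\delta\Lambda_{S,U}$. For $l\in\mathbb Z$ let $T_l$ be the last grid point in $[S,U]$ with $\delta\Lambda_{S,T_l}\le2^l$. Then
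\[
\tilde R_{S,U}=\sum_l\1_{T_{l-1}<U}\big(\tilde R_{T_{l-1},T_l}+\delta Z'_{S,T_{l-1}}\delta X_{T_{l-1},T_l}\big).
\]
The event $\{T_{l-1}<U\}$ lies in $\rF_{T_{l-1}}$, and its probability given $\rF_S$ is at most $P_l=1\wedge2^{1-l}\lambda$. Fix $1<r<2/(1+\theta)$. By Step 1 and H\"older's inequality, the $l$-th term has conditional $L^r$-norm
\[
O\big(2^{l\theta}P_l^{1/r}+(\lambda\wedge2^l)^{\theta/2}\,2^{l\theta/2}P_l^{1/r-1/2}\big).
\]
As $1/r>\theta$ and $1/r-1/2>\theta/2$, summing over $l$ gives
\begin{equation}\label{eq:Rtilde}
\E_S\big[|\tilde R_{S,U}|^r\big]^{1/r}\lesssim(\E_S\delta\Lambda_{S,U})^\theta.
\end{equation}

\emph{Step 3: passage to the limit.} Since $r\theta<1$, \eqref{eq:Rtilde} shows that $G^\cP_T=R^Z_{0,T}-\tilde R_{0,T}$ is bounded in $L^r$, uniformly in $\cP$. Along a subsequence of the dyadic grids it converges weakly to some $G_T$. Let $G_t=\E_tG_T$. For every stopping time $U$ with values in a fixed dyadic grid, $G^\cP_U\to G_U$ weakly in $L^1$. By \eqref{eq:Rtilde}, Jensen's inequality and weak lower semicontinuity,
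\[
\E\sum_{i=1}^k|(R^Z-\delta G)_{U_{i-1},U_i}|\lesssim k^{1-\theta}
\]
for all such stopping times $U_0\le\dots\le U_k$. The martingales $G^\cP$ do not depend on $\theta$, so this holds with the same $G$ for all $\theta<2\alpha$ close to $2\alpha$. By \eqref{eq:chen}, Lemma \ref{lem:count} applies to $|R^Z-\delta G|$, with $\Upsilon$ controlling the $2/\theta$-variations of $Z'$ and $X$. Hence $R^Z-\delta G\in V^{p/2+}$.
\end{proof}

\end{document}
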